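\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\begin{document}
\title{Exact Age-of-Information Decay Rates for Parallel Systems: How Much Can Independent Channels Gain?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the tail of the age-of-information decays when updates are divided among parallel first-come first-served channels. The tail bound of Fidler, Champati, Widmer, and Noroozi extends to such systems if the subsystems are independent. This excludes round robin splitting of random arrivals and all scheduling with feedback, and no matching lower bound was given. We prove a non-asymptotic bound for heterogeneous channels with dependent arrival streams and show that its decay rate is exact. For a single channel it removes a factor that is linear in the age threshold, and it is tight up to a constant for Poisson or periodic updates. We also obtain the exact decay rate of weighted join the shortest queue scheduling and, in closed form, the best decay rate over all causal schedulers. On identical channels, round robin, join the shortest queue, and random splitting of Poisson updates turn out to have the same decay rate. Unbalanced scheduling can do better. In particular, $k$ parallel M$\mid$M$\mid$1 queues can exceed the best decay rate of one queue of the same total capacity by any factor below $2k/(k+1)$, and by no more. A gain is possible even without feedback.
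\end{abstract}

\section{Introduction}
A monitor that tracks a remote sensor is only as current as the newest sample it has received. The time since that sample was taken is the age-of-information, or age~\cite{kaul,survey}. Control and safety applications require that large ages be rare, so the quantity of interest is the tail probability of the age. Sending updates over several channels can reduce it, because one fresh packet on any channel is enough.

The closest earlier work is by Fidler, Champati, Widmer, and Noroozi~\cite{fidler}. Their main result~\cite[Th.~1]{fidler} bounds the age tail of one queue using statistical envelopes of the arrivals and the service. For independent subsystems the tail probabilities multiply~\cite{bhati}, which gives a bound for parallel systems. Their numerical study finds no benefit over pooled capacity for classical queues, and a large benefit for Markov channels with memory. Their simulations show little difference between three common schedulers.

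Three questions remain. First, one upper bound being below another does not show that one system is better, so matching lower bounds are needed. Second, the product formula fails whenever the scheduler makes the subsystems dependent. Third, it is not known what the best scheduler can achieve.

We contribute the following results for a class of processes that contains all arrival and channel models evaluated in~\cite{fidler}.
\begin{itemize}
\item Th.~\ref{th:bound} bounds the age tail of $k$ heterogeneous channels whose arrival streams may depend on each other. Th.~\ref{th:rate} shows that the bound has the exact decay rate, at every load. Cor.~\ref{cor:single} gives tightness up to a constant for one channel.
\item Th.~\ref{th:jsq} gives the exact decay rate for a family of schedulers with feedback, which includes join the shortest queue with any weights.
\item Th.~\ref{th:opt} gives the best decay rate over all causal schedulers.
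\end{itemize}

These results explain the observations of~\cite{fidler} and also show their limits. The three schedulers compared there have exactly the same decay rate. For classical queues it coincides with that of the pooled queue, whereas for on-off channels it can be much larger, even up to a factor of $k$. Balancing the load is not optimal, however. A scheduler with feedback should keep all queues but one short and let the remaining queue absorb the bursts.

Sec.~\ref{sec:age} defines the system and Sec.~\ref{sec:model} the random processes. Sec.~\ref{sec:bounds} states the theorems. We apply them to classical queues in Sec.~\ref{sec:classical} and to Markov channels in Sec.~\ref{sec:markov}. Related works and conclusions follow in Secs.~\ref{sec:related} and~\ref{sec:conclusions}. The proofs are collected in Sec.~\ref{sec:appendix}.

\section{Age of Parallel Systems}
\label{sec:age}
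Packets arrive one at a time and have lengths in $(0,l]$. Each is assigned on arrival to one of the subsystems $i\in[k]=\{1,\dots,k\}$. Let $A_i(\tau,t)$ be the number of bits assigned to subsystem $i$ in $(\tau,t]$, and let $S_i(\tau,t)$ be the service offered by its channel in that interval. These processes are additive, non-decreasing, and right-continuous. Bounded intervals contain finitely many arrivals, and almost surely no arrival coincides with a jump of a service process.

The subsystems are lossless, work-conserving, first-come first-served (FCFS), and empty at time $0$. The backlog is
\begin{equation}
B_i(t)=\sup_{\tau\in[0,t]}\{A_i(\tau,t)-S_i(\tau,t)\},
\label{eq:backlog}
\end{equation}
and a packet departs when its last bit is served. The age $\Delta(t)$ is $t$ minus the latest arrival time among the packets that have departed by $t$. It equals $t$ if there is no such packet.

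Throughout, $x$ is the age threshold and $s=t-x\ge0$. Then $\Delta(t)\ge x$ if and only if no packet that arrives in $(s,t]$ departs by $t$. As in~\cite{champati}, it suffices to follow the first such packet, here one per subsystem. Let $Z_i$ be the time from $s$ to the next arrival at subsystem $i$, truncated at $x$.

\begin{lemma}[Causes of a Large Age]
\label{lem:causes}
If $\Delta(t)\ge x$, then each subsystem $i$ is \emph{congested}, meaning $B_i(s)>S_i(s,t)-l$, or \emph{starved}, meaning $S_i(s+Z_i,t)<l$. Conversely, $\Delta(t)\ge x$ holds if each $i$ satisfies $B_i(s)\ge S_i(s,t)$ or $A_i(s,t)=0$.
\end{lemma}

We say that the age has \emph{decay rate} $\gamma\in[0,\infty]$ if
\begin{equation}
\lim_{x\to\infty}\frac1x\ln\sup_{t\ge x}\Prob[\Delta(t)\ge x]
=\lim_{x\to\infty}\frac1x\ln\liminf_{t\to\infty}\Prob[\Delta(t)\ge x]=-\gamma .
\label{eq:rate}
\end{equation}
Thus $\gamma$ describes both the worst time instant and the steady state.

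\section{Model of Arrivals and Service}
\label{sec:model}
One-sided envelopes cannot give lower bounds on the age. We therefore use a two-sided, conditional form of Chang's characterization by moment generating functions~\cite{chang}. It is a stronger assumption than the envelopes of~\cite{fidler}.

Each process $X$ comes with increasing $\sigma$-fields $\F_\tau$, which contain its increments up to $\tau$, and decreasing $\sigma$-fields $\G_t$, which contain its increments after $t$. They may also contain the states of a modulating chain. For independent processes we use the generated joint $\sigma$-fields. For a vector $\theta$ and an index set $J$, $\theta_J$ is $\theta$ with the components outside $J$ set to zero, and $\mathbf 1$ is the all-ones vector.

\begin{definition}[Regular Process]
\label{def:regular}
A non-decreasing additive process $X$ in $\mathbb R^m$ is regular with cumulant $\Lambda:\mathbb R^m\to\mathbb R$ if $\Lambda$ is differentiable, the mean rates $\nabla\Lambda(0)$ are positive, and the following hold.

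(R1) For each $\theta$ there is $K(\theta)\ge1$ such that, for all $0\le\tau\le t$ and $\mathcal H\in\{\F_\tau,\G_t\}$,
\[
K(\theta)^{-1}\le\E\bigl[e^{\theta\cdot X(\tau,t)-(t-\tau)\Lambda(\theta)}\mid\mathcal H\bigr]\le K(\theta).
\]

(R2) There is $d\ge0$ such that, whenever the \emph{void rate} $\nu(J)=-\lim_{\eta\to\infty}\Lambda(-\eta\mathbf 1_J)$ is finite,
\[
\Prob[X_J(\tau+d,\tau+d+x)=0\mid\F_\tau]\ge e^{-\nu(J)x-o(x)},
\]
uniformly in $\tau$ and in the past.
\end{definition}
The cumulant is convex and non-decreasing. Condition (R2) is used only for lower bounds, and it stays valid if $d$ is increased. Its counterpart follows from (R1): for all $\eta\ge0$,
\begin{equation}
\Prob[X_J(\tau,\tau+x)=0\mid\F_\tau]\le K(-\eta\mathbf 1_J)\,e^{\Lambda(-\eta\mathbf 1_J)x}.
\label{eq:void}
\end{equation}

\begin{lemma}[Markov Processes]
\label{lem:markov}
Let $X$ have positive mean rates and be driven by a stationary irreducible finite Markov chain in one of two ways:
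\begin{enumerate}
\item in continuous time, with state-dependent rates and with bounded jumps at transitions, including self-transitions;
\item in unit slots, with an aperiodic chain and a state-dependent rate during each slot.
\end{enumerate}
Then $X$ is regular, and $e^{\Lambda(\theta)}$ is the spectral radius of the matrix $\Phi(\theta)$ with entries $\E[e^{\theta\cdot X(0,1)}1_{\{y_1=j\}}\mid y_0=i]$, where $y_t$ is the state.
\end{lemma}

For Poisson processes and constant rate links, $K=1$. Poisson arrivals of rate $\lambda$ and length $l$ have cumulant $\lambda(e^{\theta l}-1)$ and void rate $\lambda$. Periodic arrivals with interval $w$ are regular with cumulant $\theta l/w$ and void rate $\infty$.

We write $A=\sum_iA_i$ for the total arrivals, with cumulant $\Lambda_A$ and void rate $\nu_A$. \emph{Weighted round robin} assigns packets of constant length in a cyclic pattern that gives a fraction $p_i>0$ to subsystem $i$. The pattern starts at a uniformly random position. If $A$ is regular, so is $(A_1,\dots,A_k)$, with
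\begin{equation}
\Lambda(\theta)=\Lambda_A(p\cdot\theta),\qquad \nu(J)=\nu_A\quad\text{for }J\ne\emptyset .
\label{eq:rr}
\end{equation}
Indeed, $A_i-p_iA$ is bounded, and the position in the pattern at any given time is independent of $A$, so it can be added to the $\sigma$-fields.

The channels $S_1,\dots,S_k$ are always assumed regular and independent of each other. Channel $i$ has constants $K_i(\cdot)$, and we put
\[
c_i(\theta)=-\Lambda_{S_i}(-\theta),\qquad \kappa_i=\lim_{\theta\to\infty}c_i(\theta)\in(0,\infty].
\]
The function $c_i$ is concave and non-decreasing, with $c_i(0)=0$ and mean service rate $c_i'(0)$. The ratio $c_i(\theta)/\theta$ is the envelope rate $\rho_S(\theta)$ of~\cite{fidler}. The void rate $\kappa_i$ is the decay rate of the duration of an outage.

\section{Statistical Age Bounds}
\label{sec:bounds}
\subsection{Scheduling without Feedback}
Here the vector $(A_1,\dots,A_k)$ is regular, with cumulant $\Lambda$, void rates $\nu(J)$, and constants $K(\cdot)$. It is independent of the channels. Its components need not be independent of each other, and stability is not assumed.

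For $I\subseteq[k]$ and an ordering $\pi=(\pi_1,\dots,\pi_m)$ of $I$, let $I_j=\{\pi_1,\dots,\pi_j\}$ and
\begin{equation}
a_j(\theta)=\Lambda(\theta_{I_j})-\sum_{i\in I_j}c_i(\theta_i),\qquad
\Theta_\pi=\{\theta\in\mathbb R_{\ge0}^I: a_j(\theta)\le0\text{ for all }j\}.
\label{eq:feasible}
\end{equation}
Further, let $K_\theta=\max_{J\subseteq I}K(\theta_J)\prod_{i\in I}K_i(-\theta_i)$.

\begin{theorem}[Age Bound for Dependent Subsystems]
\label{th:bound}
For all $t\ge x>0$,
\[
\Prob[\Delta(t)\ge x]\le\sum_{I\subseteq[k]}\Gamma_I(x)\,\Omega_{[k]\setminus I}(x),
\]
where $\Gamma_\emptyset=\Omega_\emptyset=1$ and, with $\pi$ ranging over the orderings of $I$,
\begin{align*}
\Gamma_I(x)&=\sum_\pi\inf_{\theta\in\Theta_\pi}K_\theta^{2|I|+1}\prod_{i\in I}e^{\theta_il-c_i(\theta_i)x},\\
\Omega_J(x)&=\inf_{\eta\in\mathbb R^J_{\ge0}}\ \sup_{s\ge0}\ \operatorname{ess\,sup}\ \E\biggl[\prod_{i\in J}\min\bigl\{1,K_i(-\eta_i)e^{\eta_il-c_i(\eta_i)(x-Z_i)}\bigr\}\biggm|\F_s\biggr].
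\end{align*}
\end{theorem}
Each summand has two factors:
\begin{enumerate}
\item $\Gamma_I$ bounds the probability that all subsystems in $I$ are congested. Their backlogs may have built up over different periods. The ordering lists these periods from the longest to the shortest, and each constraint in~\eqref{eq:feasible} belongs to a stretch of time shared by the subsystems in $I_j$.
\item $\Omega_J$ bounds the probability that each of the other subsystems first waits for an update and then fails to transmit it.
\end{enumerate}

\begin{theorem}[Exact Decay Rate]
\label{th:rate}
The age has decay rate
\begin{equation}
\gamma=\min_{I\subseteq[k]}\bigl\{g(I)+\nu([k]\setminus I)\bigr\},\qquad
g(I)=\min_\pi\sup_{\theta\in\Theta_\pi}\sum_{i\in I}c_i(\theta_i),
\label{eq:gamma}
\end{equation}
where $g(\emptyset)=\nu(\emptyset)=0$. The bound of Th.~\ref{th:bound} decays at this rate.
\end{theorem}

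For one channel the result can be sharpened.
\begin{corollary}[Single System]
\label{cor:single}
Let $k=1$, $\Lambda'(0)<c'(0)$, and let $\theta_0>0$ solve $\Lambda(\theta_0)=c(\theta_0)$. Then $\gamma=\min\{\nu_A,c(\theta_0)\}$ and, with $K=K_{\theta_0}$,
\[
K^{-3}e^{-\theta_0l-c(\theta_0)x}\le\liminf_{t\to\infty}\Prob[\Delta(t)\ge x]\le\sup_{t\ge x}\Prob[\Delta(t)\ge x]\le K^3e^{\theta_0l-c(\theta_0)x}+\Omega_{\{1\}}(x).
\]
If the arrivals are Poisson or periodic and $c(\theta_0)<\kappa$, both middle terms lie between two positive constant multiples of $e^{-\gamma x}$, for all $x>0$.
\end{corollary}

To compare with~\cite[Th.~1]{fidler}, take Poisson arrivals and Poisson service, so that $K=1$. The second term of that theorem, once optimized, equals $\Omega_{\{1\}}$. Its first term has parameters with $\Lambda(\theta_A)/\theta_A\le c(\theta_S)/\theta_S=:\rho$. It is the probability that the sum of two independent exponential variables with parameters $\theta_A$ and $\theta_S$ exceeds $\rho x-l$. Now $\theta=\min\{\theta_A,\theta_S\}$ is feasible in~\eqref{eq:feasible} and satisfies $c(\theta)\ge\theta\rho$. Hence $\Gamma_{\{1\}}\le e^{-\theta(\rho x-l)}$, and Th.~\ref{th:bound} is never worse. The only fixed choice for which the earlier term has exponent $c(\theta_0)$ is $\theta_A=\theta_S=\theta_0$. It then equals
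\[
\bigl(1+c(\theta_0)x-\theta_0l\bigr)\,e^{\theta_0l-c(\theta_0)x},
\]
and Cor.~\ref{cor:single} removes the first factor.

\subsection{Scheduling with Feedback}
Now let $k\ge2$. The total arrivals $A$ are regular and independent of the channels, and $\Lambda_A'(0)<\sum_ic_i'(0)$. A \emph{causal scheduler} assigns each packet using the past of the arrivals and of the channels, including channel states, and independent randomization. We include this randomization in $\F_0$. Let $Q=\sum_iB_i$ be the total backlog and
\begin{equation}
\theta_0=\sup\Bigl\{\theta:\Lambda_A(\theta)\le\sum_ic_i(\theta)\Bigr\}\in(0,\infty].
\label{eq:theta0}
\end{equation}

\begin{definition}[Balancing Scheduler]
Let $p_i>0$ and $\sum_ip_i=1$. A causal scheduler is $p$-balancing if
(i) a packet that finds an empty subsystem joins an empty subsystem, and
(ii) for some constant $\beta$, the chosen subsystem $j$ satisfies $B_j\le p_jQ+\beta$ just after each arrival.
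\end{definition}
Joining the subsystem with the smallest $B_i/p_i$ is $p$-balancing. Ordinary join the shortest queue is $p$-balancing with $p_i=1/k$. It may count bits, or packets if these have constant length.

\begin{theorem}[Decay Rate of Balancing Schedulers]
\label{th:jsq}
Under every $p$-balancing scheduler the age has decay rate $\min\{\nu_A,G(p)\}$, where
\begin{equation}
G(p)=\sup\Bigl\{\sum_ic_i(\eta_i):\eta\in\mathbb R^k_{\ge0},\ p\cdot\eta\le\theta_0\Bigr\}.
\label{eq:G}
\end{equation}
\end{theorem}

\begin{theorem}[Optimal Decay Rate]
\label{th:opt}
With the convention $c_j(\infty)=\kappa_j$, let
\[
\gamma^*=\min\{\nu_A,G^*\},\qquad G^*=\max_{j\in[k]}\Bigl\{c_j(\theta_0)+\sum_{i\ne j}\kappa_i\Bigr\}.
\]
No causal scheduler achieves $\sup_{t\ge x}\Prob[\Delta(t)\ge x]=O(e^{-\gamma x})$ with $\gamma>\gamma^*$. Every $\gamma<\gamma^*$ is achieved by a $p$-balancing scheduler whose weights are concentrated on a maximizing channel $j$.
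\end{theorem}
No scheduler can make a large total backlog rarer than it is in a pooled queue. It can, however, choose where to store it. If the backlog is stored in channel $j$, each of the other channels has to suffer an almost complete outage before the age can grow.

\section{Parallel Classical Queues}
\label{sec:classical}
\subsection{Balanced Scheduling and Pooling}
The capacity of $k$ identical channels can be pooled in two ways. An \emph{accelerated} channel offers $S(k\tau,kt)$ and has the function $kc(\theta)$. A \emph{scaled} channel offers $kS(\tau,t)$ and has the function $c(k\theta)$.

\begin{corollary}[Identical Channels]
\label{cor:identical}
Let $c_i=c$ for all $i$, let the packet length be constant, and let $\Lambda_A'(0)<kc'(0)$ and $\theta_0<\infty$ in~\eqref{eq:theta0}.
\begin{enumerate}
\item Round robin, join the shortest queue, and the accelerated channel all have decay rate $\min\{\nu_A,kc(\theta_0)\}$. For Poisson arrivals, so does uniform random splitting.
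\item The scaled channel has decay rate $\min\{\nu_A,c(k\theta_1)\}$, where $\theta_1>0$ solves $\Lambda_A(\theta_1)=c(k\theta_1)$. This is never larger. It is strictly smaller if and only if $c(k\theta_1)<\nu_A$ and $c$ is not linear on $[0,k\theta_1]$.
\end{enumerate}
\end{corollary}
In~\cite{fidler}, the pooled M$\mid$M$\mid$1, M$\mid$E$_l$$\mid$1, D$\mid$M$\mid$1, and M$\mid$D$\mid$1 queues are accelerated channels. By part 1, they tie with the corresponding parallel systems in the decay rate. Part 1 also accounts for the similar ages of the three schedulers in the simulations of~\cite{fidler}.

\subsection{Unbalanced M$\mid$M$\mid$1 Queues}
Let $l=1$, let the arrival rate be $\lambda<kr$, and let each channel be Poisson with rate $r$. Then $c(\theta)=r(1-e^{-\theta})$, $\kappa=r$, and $e^{\theta_0}=kr/\lambda$. The pooled queue and the balanced schedulers have decay rate $\min\{\lambda,kr-\lambda\}$, which is at most $kr/2$. Th.~\ref{th:opt} gives
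\[
\gamma^*=\min\{\lambda,\ kr-\lambda/k\}.
\]
Its maximum is $k^2r/(k+1)$, attained at $\lambda=k^2r/(k+1)$. The best possible gain over the pooled queue is thus the factor $2k/(k+1)$.

Some gain remains without feedback. Take $k=2$, $r=1$, $\lambda=1.05$, and send two of every three packets to channel 1. By~\eqref{eq:rr}, $\Lambda(\theta)=1.05\,(e^{(2\theta_1+\theta_2)/3}-1)$. At $\theta=(0.42,1.23)$,
\begin{gather*}
\Lambda(\theta_{\{1\}})<0.340<c(0.42),\qquad \Lambda(\theta_{\{2\}})<0.533<c(1.23),\\
\Lambda(\theta)<1.044<1.05<c(0.42)+c(1.23).
\end{gather*}
So $\theta$ is feasible for both orderings and $g(\{1,2\})>1.05=\nu_A$. Th.~\ref{th:rate} yields $\gamma=1.05$. A single M$\mid$M$\mid$1 queue with service rate $2$ has decay rate at most $1$, whatever its update rate.

\section{Parallel Markov Channels}
\label{sec:markov}
For Poisson updates of length $l$, the best update rate is explicit.
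\begin{corollary}[Optimal Update Rates]
\label{cor:update}
Let $\theta^*=(\ln2)/l$. Over all Poisson update rates and all probabilities of random splitting, the largest decay rate is $\sum_ic_i(\theta^*)$. It is attained by sending updates to channel $i$ at rate $c_i(\theta^*)$.
\end{corollary}
This applies to heterogeneous channels. It supports the splitting in proportion to the optimal single-channel rates that was tested numerically in~\cite{fidler}.

With optimized update rates, $k$ identical channels with random splitting improve on the scaled channel by the factor
\[
\frac{kc(\theta^*)}{c(k\theta^*)}\in[1,k].
\]
The pooled on-off channel of~\cite{fidler} is a scaled channel. Its components have mean rate $1$, on-probability $0.9$, and transition probabilities $0.9/n$ from off to on and $0.1/n$ from on to off. The case $n=1$ is memoryless. For $k=2$ and $l=1$, Lem.~\ref{lem:markov} gives the following decay rates.
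\begin{center}
\begin{tabular}{c|ccc}
$n$ & parallel, $2c(\ln2)$ & pooled, $c(2\ln2)$ & gain\\\hline
1 & 1.32 & 1.23 & 1.08\\
2 & 0.99 & 0.57 & 1.72\\
3 & 0.66 & 0.35 & 1.90
\end{tabular}
\end{center}
The parallel system is strictly better even without memory. What matters is the curvature of $c$. Memory increases the gain because it brings $c(\theta^*)$ close to its limit $\kappa$.

\section{Related Works}
\label{sec:related}
Work on the age of single queues includes exact distributions for renewal models~\cite{inoue}, tail bounds by network calculus~\cite{champati,noroozi,fidler}, and a martingale bound on the peak age of the GI$\mid$GI$\mid$1 queue~\cite{zhong}. Matching exponents for many sources that share one server appear in~\cite{lin}. For parallel paths, \cite{bhati,doncel,rossi} study the average age under random routing, and \cite{dadlani} treats unreliable exponential servers with a shared queue. The benefit of letting fresh packets bypass old ones is known from last-generated first-served disciplines~\cite{bedewy}. The schedulers of Th.~\ref{th:opt} obtain a similar effect with FCFS queues.

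Our methods build on classical queueing theory. Exponential martingale bounds are due to Kingman~\cite{kingman}, with lower bounds by Ross~\cite{ross} and Markov versions in~\cite{duffield,poloczek}. The role of the root $\theta_0$ for a single backlog is standard~\cite{glynn,chang}. Martingale bounds for fork-join systems~\cite{rizk} concern the event that some queue is slow, whereas the age requires that all are. The latter event resembles component-wise ruin, for which logarithmic asymptotics in a Brownian model are derived in~\cite{debicki}. Large backlogs under join the shortest queue with exponential servers, including their pooling behavior, are analyzed in~\cite{foley,ridder,puhalskii}. We are not aware of earlier exact age decay rates for dependent parallel queues, or of an optimum over all schedulers.

\section{Conclusions}
\label{sec:conclusions}
We derived an age bound that needs no independence between the arrival streams of parallel channels, and proved that its decay rate is exact. We also found the decay rate of balancing schedulers and the optimum over all causal schedulers. With balanced scheduling, independent channels tie with an accelerated channel and are at least as good as a scaled one. With unbalanced scheduling they can beat both.

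Two questions are not settled here. For $k\ge2$ we identify the exponent of the tail but not its prefactor, which may matter at moderate thresholds. Also, Th.~\ref{th:rate} evaluates a given regular scheduler without feedback, but we have not determined the best scheduler in that class.

\begin{thebibliography}{99}
\bibitem{kaul} S. Kaul, R. Yates, and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{survey} R. D. Yates, Y. Sun, D. R. Brown, S. K. Kaul, E. Modiano, and S. Ulukus, ``Age of information: An introduction and survey,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 39, 2021.
\bibitem{fidler} M. Fidler, J. Champati, J. Widmer, and M. Noroozi, ``Statistical age-of-information bounds for parallel systems: When do independent channels make a difference?'' arXiv:2303.14035, 2023.
\bibitem{bhati} A. Bhati, S. R. B. Pillai, and R. Vaze, ``On the age of information of a queuing system with heterogeneous servers,'' arXiv:2109.05752, 2021.
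\bibitem{champati} J. P. Champati, H. Al-Zubaidy, and J. Gross, ``Statistical guarantee optimization for AoI in single-hop and two-hop systems with periodic arrivals,'' arXiv:1910.09949, 2019.
\bibitem{chang} C.-S. Chang, \emph{Performance Guarantees in Communication Networks}. Springer, 2000.
\bibitem{inoue} Y. Inoue, H. Masuyama, T. Takine, and T. Tanaka, ``A general formula for the stationary distribution of the age of information and its application to single-server queues,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{noroozi} M. Noroozi and M. Fidler, ``A min-plus model of age-of-information with worst-case and statistical bounds,'' in \emph{Proc. IEEE ICC}, 2022.
\bibitem{zhong} A. Zhong, Z. Li, T. Tang, D. Wu, R. Wang, and Y. Jiang, ``A probabilistic bound for peak age of information guarantee,'' arXiv:2208.03022, 2022.
\bibitem{lin} G.-Y. Lin, Y.-C. Huang, and Y.-P. Hsu, ``Outage analysis of age-of-information for multi-source systems,'' arXiv:2206.04303, 2022.
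\bibitem{doncel} J. Doncel and M. Assaad, ``Age of information in a decentralized network of parallel queues with routing and packets losses,'' arXiv:2002.01696, 2020.
\bibitem{rossi} L. Rossi, L. Badia, and A. Munari, ``Age of information in queueing systems with merging server streams,'' arXiv:2610.09632, 2026.
\bibitem{dadlani} A. Dadlani, M. Senthil Kumar, O. Ardakanian, and I. Nikolaidis, ``Age of information in updating systems with unreliable parallel servers,'' arXiv:2612.19341, 2026.
\bibitem{bedewy} A. M. Bedewy, Y. Sun, and N. B. Shroff, ``Minimizing the age of information through queues,'' arXiv:1709.04956, 2017.
\bibitem{kingman} J. F. C. Kingman, ``A martingale inequality in the theory of queues,'' \emph{Proc. Cambridge Philos. Soc.}, vol. 60, 1964.
\bibitem{ross} S. M. Ross, ``Bounds on the delay distribution in GI/G/1 queues,'' \emph{J. Appl. Probab.}, vol. 11, 1974.
\bibitem{duffield} N. G. Duffield, ``Exponential bounds for queues with Markovian arrivals,'' \emph{Queueing Syst.}, vol. 17, 1994.
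\bibitem{poloczek} F. Poloczek and F. Ciucu, ``Service-martingales: Theory and applications to the delay analysis of random access protocols,'' in \emph{Proc. IEEE INFOCOM}, 2015.
\bibitem{glynn} P. W. Glynn and W. Whitt, ``Logarithmic asymptotics for steady-state tail probabilities in a single-server queue,'' \emph{J. Appl. Probab.}, vol. 31A, 1994.
\bibitem{rizk} A. Rizk, F. Poloczek, and F. Ciucu, ``Computable bounds in fork-join queueing systems,'' in \emph{Proc. ACM SIGMETRICS}, 2015.
\bibitem{debicki} K. D\k{e}bicki, L. Ji, and T. Rolski, ``Logarithmic asymptotics for probability of component-wise ruin in a two-dimensional Brownian model,'' arXiv:1906.09347, 2019.
\bibitem{foley} R. D. Foley and D. R. McDonald, ``Join the shortest queue: Stability and exact asymptotics,'' \emph{Ann. Appl. Probab.}, vol. 11, 2001.
\bibitem{ridder} A. Ridder and A. Shwartz, ``Large deviations without principle: Join the shortest queue,'' \emph{Math. Methods Oper. Res.}, vol. 62, 2005.
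\bibitem{puhalskii} A. A. Puhalskii and A. A. Vladimirov, ``A large deviation principle for join the shortest queue,'' \emph{Math. Oper. Res.}, vol. 32, 2007.
\bibitem{dz} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{rockafellar} R. T. Rockafellar, \emph{Convex Analysis}. Princeton Univ. Press, 1970.
\end{thebibliography}

\section{Appendix}
\label{sec:appendix}
The letter $C$ denotes finite positive constants that do not depend on $x$, $s$, or $t$. We use two standard results.

\emph{Lagrange multipliers}~\cite[Th.~28.2]{rockafellar}. Suppose a concave $f$ has finite supremum $v$ over $\theta\ge0$ subject to finitely many convex constraints $h_j(\theta)\le0$, and that $h_j(0)<0$ for all $j$. Then there are $u_j\ge0$ with $\sup_{\theta\ge0}\{f(\theta)-\sum_ju_jh_j(\theta)\}=v$.

\emph{G\"artner--Ellis lower bound}~\cite[Th.~2.3.6]{dz}. Suppose $x^{-1}\ln\E[e^{\theta\cdot V_x}]\to\Psi(\theta)$, where $\Psi$ is finite and differentiable on $\mathbb R^m$. Then $\Prob[V_x/x\in O]\ge\exp(-x\inf_O\Psi^*-o(x))$ for open $O$, where $\Psi^*$ is the convex conjugate. Fenchel duality~\cite[Th.~31.1]{rockafellar} gives $\inf_{y\ge z'}\Psi^*(y)=\sup_{\theta\ge0}\{\theta\cdot z'-\Psi(\theta)\}$. Hence, if $z<z'$ in every component,
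\begin{equation}
\Prob[V_x>xz\text{ in every component}]\ge\exp\Bigl(-x\sup_{\theta\ge0}\{\theta\cdot z'-\Psi(\theta)\}-o(x)\Bigr).
\label{eq:ge}
\end{equation}
This applies along every sequence of laws. It is therefore uniform over starting times and conditional laws when the convergence to $\Psi$ comes from (R1).

\begin{proof}[{\bf Proof of Lem.~\ref{lem:causes}}]
Let $\Delta(t)\ge x$. If subsystem $i$ has no arrival in $(s,t]$, then $Z_i=x$ and it is starved. Otherwise its first packet after $s$ has not departed by $t$. If this packet finds the subsystem empty, then $S_i(s+Z_i,t)<l$. If not, the subsystem is busy throughout $(s,t]$, so $S_i(s,t)<B_i(s)+l$. For the converse, $B_i(s)\ge S_i(s,t)$ leaves no service in $(s,t]$ for packets that arrive after $s$.
\end{proof}

\begin{proof}[{\bf Proof of Lem.~\ref{lem:markov}}]
The matrix $\Phi(\theta)$ is primitive and analytic in $\theta$, so its Perron root is analytic. Its positive right and left eigenvectors show that all row sums and column sums of $\Phi(\theta)^n$ are within a constant factor of $e^{n\Lambda(\theta)}$. By the Markov property and stationarity, these sums give the expectations conditional on $\F_\tau$ and $\G_t$, up to constant factors. Fractions of a unit interval contribute further bounded factors. This proves (R1).

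As $\eta\to\infty$, $\Phi(-\eta\mathbf 1_J)$ converges to the matrix with entries $\Prob[X_J(0,1)=0,\,y_1=j\mid y_0=i]$. By continuity its spectral radius is $e^{-\nu(J)}$. For each $n$, some row sum of its $n$th power is thus at least $e^{-\nu(J)n}$. After a fixed time, the chain is in the corresponding state with probability bounded away from zero, whatever its initial state. This proves (R2).
\end{proof}

\begin{lemma}[Optional Stopping]
\label{lem:stop}
Let $Y$ be a real additive process whose increments after $t$ are $\G_t$-measurable, and suppose $K^{-1}\le\E[e^{Y(\tau,t)-a(t-\tau)}\mid\G_t]\le K$ for all $\tau\le t$. Fix a grid $s=s_0>\dots>s_N=0$ and let $L_n=e^{Y(s_n,s)-a(s-s_n)}$. For stopping times $T\le T'\le N$ of $(\G_{s_n})_n$,
\[
K^{-2}L_T\le\E[L_{T'}\mid\G_{s_T}]\le K^2L_T .
\]
In particular, $\E[e^{Y(s_{T'},s_T)}\mid\G_{s_T}]\le K^2$ if $a\le0$.
\end{lemma}
\begin{proof}
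The martingale $M_n=\E[L_N\mid\G_{s_n}]$ satisfies $K^{-1}L_n\le M_n\le KL_n$. Apply the optional stopping theorem to $M_n$.
\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:bound}}]
By Lem.~\ref{lem:causes}, $\Delta(t)\ge x$ implies that for some $I$ all subsystems in $I$ are congested and all in $J=[k]\setminus I$ are starved. The congestion event depends only on the arrivals up to $s$ and on the channels in $I$. Given all arrivals and these channels, the subsystems in $J$ are starved independently. By Chernoff's bound and (R1), subsystem $i$ is starved with conditional probability at most $\min\{1,K_i(-\eta_i)e^{\eta_il-c_i(\eta_i)(x-Z_i)}\}$. Averaging over the arrivals after $s$ gives the factor $\Omega_J(x)$. It remains to bound the probability of congestion by $\Gamma_I(x)$.

Let $X_i=A_i-S_i$ and $b_i=S_i(s,t)-l$, which is $\G_s$-measurable. Subsystem $i$ is congested if and only if $X_i(\tau,s)>b_i$ for some $\tau\in[0,s]$. By right-continuity and monotone convergence, it suffices to bound this event with $\tau$ restricted to a finite grid $s=s_0>\dots>s_N=0$. Let $T_i$ be the first $n$ with $X_i(s_n,s)>b_i$. If all $T_i$, $i\in I$, exist, then for some ordering $\pi$ the event
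\[
E_\pi=\{T_{\pi_m}\le\dots\le T_{\pi_1}\le N\}
\]
occurs. Fix $\pi$ and $\theta\in\Theta_\pi$. Define stopping times $R_{m+1}=0$ and $R_j=\min\{N,\max\{R_{j+1},T_{\pi_j}\}\}$. On $E_\pi$ we have $R_j=T_{\pi_j}$, and so
\[
\sum_{i\in I}\theta_ib_i\le\sum_{i\in I}\theta_iX_i(s_{T_i},s)=\sum_{j=1}^m\theta_{I_j}\cdot X(s_{R_j},s_{R_{j+1}}).
\]
The process $\theta_{I_j}\cdot X$ satisfies Lem.~\ref{lem:stop} with $a=a_j(\theta)\le0$ and constant $K_\theta$. Conditioning successively at $R_2,\dots,R_{m+1}$ shows that the exponential of the right-hand side has conditional expectation at most $K_\theta^{2m}$ given $\G_s$. By Markov's inequality and (R1),
\[
\Prob[E_\pi]\le K_\theta^{2m}\,\E\bigl[e^{-\sum_i\theta_ib_i}\bigr]\le K_\theta^{2m+1}\prod_{i\in I}e^{\theta_il-c_i(\theta_i)x}.
\]
Optimize $\theta$ and sum over $\pi$.
\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:rate}}]
\emph{Upper bound.} Clearly $\Gamma_I(x)$ decays at rate at least $g(I)$. To estimate $\Omega_J$, take all $\eta_i=\eta$ and let $n_i=\lceil Z_i\rceil-1$. There are at most $(x+1)^k$ possible vectors $(n_i)_{i\in J}$. For a given vector, $A_i(s,s+n_i)=0$ for all $i\in J$, and the product in $\Omega_J$ is at most $C\exp(-\sum_{i\in J}c_i(\eta)(x-n_i))$.

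The points $s+n_i$ cut $(s,t]$ into at most $k+1$ intervals. On each interval, a fixed set $H\subseteq J$ of subsystems has no arrivals, and each $i\in J\setminus H$ contributes $c_i(\eta)$ per unit of time to the exponent. Applying~\eqref{eq:void} to each interval gives
\[
\Omega_J(x)\le C(x+1)^k\exp\Bigl(-x\min_{H\subseteq J}\Bigl\{-\Lambda(-\eta\mathbf 1_H)+\sum_{i\in J\setminus H}c_i(\eta)\Bigr\}\Bigr).
\]
Letting $\eta\to\infty$, the summand for $I=[k]\setminus J$ decays at rate at least
\[
\min_{H\subseteq J}\Bigl\{g(I)+\sum_{i\in J\setminus H}\kappa_i+\nu(H)\Bigr\}.
\]
Take an ordering of $I$ that attains $g(I)$ and append $J\setminus H$ to it. A feasible vector for the longer ordering restricts to a feasible vector for the shorter one. Hence $g([k]\setminus H)\le g(I)+\sum_{i\in J\setminus H}\kappa_i$, and the rate above is at least $\gamma$.

\emph{Lower bound.} Assume $\gamma<\infty$, let $I$ attain the minimum in~\eqref{eq:gamma}, and put $J=[k]\setminus I$. If $I=\emptyset$, the claim follows from (R2) and Lem.~\ref{lem:causes}. Otherwise let $\pi$ attain $g=g(I)$, and fix $\epsilon>0$. Put $f_\delta(\theta)=\sum_{i\in I}(c_i(\theta_i)+\delta\theta_i)$. We claim that for some $\delta>0$,
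\begin{equation}
\theta\ge0\text{ and }a_j(\theta)\le\delta\text{ for all }j\quad\Longrightarrow\quad f_\delta(\theta)\le g+\epsilon .
\label{eq:relax}
\end{equation}
If not, there are counterexamples $\theta^n$ with $\delta_n\to0$. Shrink them towards $0$ until $f_{\delta_n}(\theta^n)=g+\epsilon$. The constraints remain valid, because $a_j$ is convex and $a_j(0)=0$. Then
\[
\theta^n\cdot\nabla\Lambda(0)\le\Lambda(\theta^n)\le g+\epsilon+\delta_n,
\]
so the sequence is bounded. A limit point lies in $\Theta_\pi$ and has $\sum_ic_i(\theta_i)=g+\epsilon$, a contradiction.

Lagrange multipliers for~\eqref{eq:relax} give $u_j\ge0$ such that
\begin{equation}
f_\delta(\theta)-\sum_ju_ja_j(\theta)\le g+\epsilon\qquad\text{for all }\theta\ge0 .
\label{eq:dual}
\end{equation}
For $t\ge d+x(1+\sum_ju_j)$ and $i\in I$ define
\[
\tau_i=s-d-x\sum_{j:\,i\in I_j}u_j\ge0,\qquad V_i=A_i(\tau_i,s-d)-S_i(\tau_i,t).
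\]
Split time at the points $\tau_i$ and apply (R1). Uniformly in $t$,
\[
\frac1x\ln\E[e^{\theta\cdot V}]\to\Psi(\theta)=\sum_ju_ja_j(\theta)-\sum_{i\in I}c_i(\theta_i)\qquad\text{for all }\theta\in\mathbb R^I .
\]
By~\eqref{eq:ge} with $z=0$ and $z'=\delta\mathbf 1$, and by~\eqref{eq:dual}, all $V_i$ are positive with probability at least $e^{-(g+\epsilon)x-o(x)}$. On this event~\eqref{eq:backlog} gives $B_i(s)>S_i(s,t)$ for all $i\in I$. The event depends only on the channels and on the arrivals up to $s-d$. Given it, $A_J(s,t)=0$ has probability at least $e^{-\nu(J)x-o(x)}$ by (R2). Lem.~\ref{lem:causes} yields $\Prob[\Delta(t)\ge x]\ge e^{-(\gamma+\epsilon)x-o(x)}$. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}[Backlog Lower Bound]
\label{lem:lower}
Consider one queue with independent regular $A$ and $S$. Let $a=\Lambda_A-c$ satisfy $a'(0)<0$ and $a(\theta_0)=0$ for some $\theta_0>0$. For every $\G_s$-measurable $b\ge0$, with $K=K_{\theta_0}$,
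\[
\Prob[B(s)>b]\ge K^{-2}\,\E[e^{-\theta_0(b+l)}]-Ce^{a(\theta_0/2)s},
\]
where $a(\theta_0/2)<0$ and $C$ does not depend on $b$.
\end{lemma}
\begin{proof}
Convexity and $a'(0)<0$ give $a<0$ on $(0,\theta_0)$. Let $X=A-S$. On a finite grid, let $T$ be the first $n$ with $X(s_n,s)>b$, and $T=N$ if there is none. Lem.~\ref{lem:stop} with $Y=\theta_0X$ gives
\[
K^{-2}\E[e^{-\theta_0b}]\le\E[e^{\theta_0(X(s_T,s)-b)}].
\]
If the level is crossed, then $B(s)>b$ and $X(s_T,s)-b\le D$, where $D$ is the largest amount of arrivals in a grid cell. Otherwise $T=N$, the exponent is non-positive, and the integrand is at most $e^{\theta_0X(0,s)/2}$. The right-hand side is thus at most $\E[e^{\theta_0D}1_{\{B(s)>b\}}]+Ce^{a(\theta_0/2)s}$. As the mesh tends to zero, eventually $D\le l$, and always $D\le A(0,s)$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Cor.~\ref{cor:single}}]
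The decay rate and the upper bound are the case $k=1$ of Ths.~\ref{th:rate} and~\ref{th:bound}. For the lower bound, use Lem.~\ref{lem:lower} with $b=S(s,t)$, then (R1) and Lem.~\ref{lem:causes}.

For Poisson or periodic arrivals, $\Prob[Z>u\mid\F_s]\le Ce^{-\gamma u}$. Choose $\eta$ with $c(\eta)>c(\theta_0)\ge\gamma$. Since $Z\le x$, integration gives $\E[e^{c(\eta)Z}\mid\F_s]\le Ce^{(c(\eta)-\gamma)x}$. Hence $\Omega_{\{1\}}(x)\le Ce^{-\gamma x}$. If $\gamma<c(\theta_0)$, the arrivals are Poisson with rate $\gamma$, and $\Prob[A(s,t)=0]=e^{-\gamma x}$ provides the matching lower bound.
\end{proof}

The remaining two lemmas use the setting of Sec.~\ref{sec:bounds}-B.

\begin{lemma}[Backlog Moments]
\label{lem:moments}
Under a $p$-balancing scheduler, $\sup_t\E[e^{\theta B_j(t)/p_j}]<\infty$ for all $j$ and $0<\theta<\theta_0$.
\end{lemma}
\begin{proof}
Let $M_t(\theta)=\sup_{u\le t}\E[e^{\theta Q(u)}]\ge1$. It is finite because $Q(u)\le A(0,t)$. Put $t_n=\max\{t-n,0\}$.

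If $B_j(t)>0$, the last arrival at subsystem $j$ lies in some interval $(t_{n+1},t_n]$. By property (ii),
\[
B_j(t)\le p_j\bigl(Q(t_{n+1})+A(t_{n+1},t_n)\bigr)+\beta-S_j(t_n,t).
\]
Exponentiate, sum over $n$, and apply (R1), conditioning first on $\F_{t_n}$ and then on $\F_{t_{n+1}}$. For every $\theta>0$ this gives
\begin{equation}
\E[e^{\theta B_j(t)/p_j}]\le1+CM_t(\theta)\sum_{n\ge0}e^{-nc_j(\theta/p_j)}\le CM_t(\theta).
\label{eq:one}
\end{equation}

Next, let $n$ be the smallest index such that some subsystem is empty at a time $\tau\in[t_{n+1},t_n]$. It exists because the system starts empty. No service is lost in $(t_n,t]$, so
\[
Q(t)=Q(t_n)+A(t_n,t)-\sum_iS_i(t_n,t).
\]
Let $\alpha=1-\min_ip_i<1$. Since one subsystem is empty at $\tau$, we have $Q(\tau)\le\alpha\max_jB_j(\tau)/p_j$. Therefore
\[
Q(t_n)\le\alpha\max_j\frac{B_j(t_{n+1})}{p_j}+\frac{A(t_{n+1},t_n)}{\min_ip_i}.
\]
For $0<\theta<\theta_0$, convexity gives $a(\theta)=\Lambda_A(\theta)-\sum_ic_i(\theta)<0$. Summing over $n$ as before, and using~\eqref{eq:one} and Jensen's inequality,
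\[
\E[e^{\theta Q(t)}]\le C\sum_{n\ge0}e^{na(\theta)}\sum_j\E[e^{\alpha\theta B_j(t_{n+1})/p_j}]\le CM_t(\alpha\theta)\le CM_t(\theta)^\alpha .
\]
The same estimate holds at all earlier times, so $M_t(\theta)\le CM_t(\theta)^\alpha$. Thus $M_t(\theta)$ is bounded in $t$, and~\eqref{eq:one} gives the claim.
\end{proof}

We extend the definition~\eqref{eq:G} of $G$ to all vectors $q\ge0$.

\begin{lemma}[From Backlog to Age]
\label{lem:drain}
Let $\theta_0<\infty$, $G(q)<\infty$, and $\epsilon>0$. There is $y>0$ such that, for every causal scheduler and uniformly in $s$,
\[
\Prob[\Delta(s+x)\ge x-d]\ge\Prob[B_i(s)\ge q_iyx\text{ for all }i]\;e^{(\theta_0y-G(q)-\epsilon)x-o(x)} .
\]
\end{lemma}
\begin{proof}
Let $\ell_i(z)=\sup_{\eta\ge0}\{c_i(\eta)-\eta z\}$. A Lagrange multiplier $y_0\ge0$ for~\eqref{eq:G} satisfies
\[
\theta_0y_0+\sum_i\ell_i(q_iy_0)=G(q).
\]
Put $y=y_0+\epsilon/\theta_0$ and condition on $\F_s$. If $q_i>0$, then~\eqref{eq:ge} applied to $-S_i$ shows that $S_i(s,s+x)\le q_iyx$ has probability at least $e^{-\ell_i(q_iy_0)x-o(x)}$. If $q_i=0$, then $\ell_i(0)=\kappa_i$, and (R2) gives the same bound for the event $S_i(s+d,s+x)=0$. These $k$ events are conditionally independent. Together with $B_i(s)\ge q_iyx$, they imply $B_i(s+d)\ge S_i(s+d,s+x)$ for all $i$, whatever the scheduler does after $s$. Apply Lem.~\ref{lem:causes} at time $s+d$.
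\end{proof}

If $\theta_0<\infty$, we also need a lower bound on the total backlog. By~\eqref{eq:backlog}, $Q$ is at least the backlog of one queue with arrivals $A$ and service $\sum_iS_i$. By Lem.~\ref{lem:lower}, there is $\xi>0$ such that every scheduler satisfies
\begin{equation}
\Prob[Q(s)>b]\ge\xi e^{-\theta_0b}\qquad\text{for every $b\ge0$ and all $s\ge s_0(b)$}.
\label{eq:pooled}
\end{equation}

\begin{proof}[{\bf Proof of Th.~\ref{th:jsq}}]
\emph{Upper bound.} Fix $\nu'<\nu_A$ and $\eta\ge0$ with $0<\theta=p\cdot\eta<\theta_0$. The sum $\sum_i\eta_iB_i$ is a convex combination of the values $\theta B_i/p_i$. Lem.~\ref{lem:moments} therefore gives
\begin{equation}
\sup_s\E\bigl[e^{\sum_i\eta_iB_i(s)}\bigr]<\infty .
\label{eq:joint}
\end{equation}

Suppose $\Delta(t)\ge x$. A subsystem that receives a packet in $(s,t]$ then stays non-empty until $t$. By property (i), at most $k$ arrivals in $(s,t]$ find an empty subsystem. They cut $(s,t)$ into at most $k+1$ open intervals. Once a subsystem is empty within such an interval, there is no further arrival in that interval. So each interval consists of a \emph{busy} part, in which no subsystem is empty, followed by a \emph{void} part without arrivals. Either part may be absent.

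Shrink these at most $2k+2$ parts to intervals $(\tau,\tau']$ with endpoints in $s+\mathbb Z$. Their total length is at least $x-4k-4$, and the number of possible configurations is at most $C(x+1)^{4k+4}$. All service offered in the busy intervals is used. Subsystem $i$ completes no packet that arrived after $s$, so the total service $U_i$ offered to it in the busy intervals is at most $B_i(s)+l$.

Fix a configuration, with total busy length $x_b$ and total void length $x_v$. The probability that it has these properties is at most
\[
\E\Bigl[e^{\sum_i\eta_i(B_i(s)+l-U_i)}\,1_{\{\text{no arrivals in the void intervals}\}}\Bigr]\le Ce^{-x_b\sum_ic_i(\eta_i)-x_v\nu'} .
\]
Here we conditioned at the left endpoint of each interval, starting with the last, and used (R1), \eqref{eq:void}, and~\eqref{eq:joint}. Summing over the configurations shows that the tail decays at rate at least $\min\{\nu',\sum_ic_i(\eta_i)\}$. By continuity, the supremum over $\nu'$ and $\eta$ is $\min\{\nu_A,G(p)\}$.

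\emph{Lower bound.} By (R2), the event $A(s,t)=0$ shows that the decay rate is at most $\nu_A$. If $\theta_0=\infty$, then $G(p)\ge\sup_\theta\Lambda_A(\theta)=\infty$ and nothing more is needed.

Otherwise $G(p)<\infty$. Fix $\zeta\in(0,1)$ and put $\delta=(1-\zeta)\min_ip_i$. Choose $\theta<\theta_0$ with $(1+\delta)\theta>\theta_0$. By Lem.~\ref{lem:moments}, uniformly in $s$,
\[
\Prob[B_j(s)>(1+\delta)p_jb\text{ for some }j]\le Ce^{-(1+\delta)\theta b}=o(e^{-\theta_0b}).
\]
Outside this event, $Q(s)>b$ implies
\[
B_i(s)\ge b-(1+\delta)(1-p_i)b\ge\zeta p_ib\qquad\text{for all }i.
\]
By~\eqref{eq:pooled}, these inequalities hold with probability at least $\xi e^{-\theta_0b}/2$ for large $b$ and all sufficiently large $s$. Concavity of the $c_i$ gives $G(\zeta p)\le G(p)/\zeta$. Lem.~\ref{lem:drain} with $q=\zeta p$ and $b=yx$ now yields
\[
\liminf_{t\to\infty}\Prob[\Delta(t)\ge x-d]\ge e^{-(G(p)/\zeta+\epsilon)x-o(x)} .
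\]
Let $\epsilon\to0$ and $\zeta\to1$.
\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:opt}}]
\emph{Achievability.} Let $j$ attain $G^*$, and fix $0<\theta<\theta_0$ and $\eta<\infty$. If the weights $p_i$, $i\ne j$, are small enough, the vector with entry $\theta$ at $j$ and $\eta$ elsewhere is feasible in~\eqref{eq:G}. Then $G(p)\ge c_j(\theta)+\sum_{i\ne j}c_i(\eta)$, which tends to $G^*$ as $\theta\to\theta_0$ and $\eta\to\infty$. Apply Th.~\ref{th:jsq}.

\emph{Converse.} The event $A(s,t)=0$ excludes $\gamma>\nu_A$. It remains to exclude $\gamma>G^*$ when $G^*<\infty$, in which case $\theta_0<\infty$.

Fix $\epsilon>0$ and an integer $n>k$, and put $\zeta=1-k/n$. Let $\mathcal Q$ be the finite set of vectors $q\in\{0,1/n,\dots,1\}^k$ with $\sum_iq_i\ge\zeta$. If $q\in\mathcal Q$ and $q\cdot\eta\le\theta_0$, then $\eta_j\le\theta_0/\zeta$ for some $j$. By concavity,
\[
G(q)\le\max_j\Bigl\{c_j(\theta_0/\zeta)+\sum_{i\ne j}\kappa_i\Bigr\}\le G^*/\zeta .
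\]
Let $y(q)$ be the number given by Lem.~\ref{lem:drain}.

Consider any causal scheduler, any $b>0$, and any $s\ge s_0(b)$. On the event $Q(s)>b$, the vector with entries $q_i=\lfloor nB_i(s)/Q(s)\rfloor/n$ lies in $\mathcal Q$ and satisfies $B_i(s)\ge q_ib$ for all $i$. By~\eqref{eq:pooled}, some fixed $q\in\mathcal Q$, which may depend on $b$ and $s$, satisfies
\[
\Prob[B_i(s)\ge q_ib\text{ for all }i]\ge\xi e^{-\theta_0b}/|\mathcal Q| .
\]
With $x=b/y(q)$, Lem.~\ref{lem:drain} gives
\[
\Prob[\Delta(s+x)\ge x-d]\ge e^{-(G^*/\zeta+\epsilon)x-o(x)} .
\]
Since $\mathcal Q$ is finite, $x\to\infty$ as $b\to\infty$ and the error term is uniform in $q$. A bound $O(e^{-\gamma x})$ therefore requires $\gamma\le G^*/\zeta+\epsilon$. Let $n\to\infty$ and $\epsilon\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Cor.~\ref{cor:identical}}]
For round robin, \eqref{eq:rr} and~\eqref{eq:gamma} give $\gamma=\min\{\nu_A,g([k])\}$. The vector $\theta_0\mathbf 1$ is feasible for every ordering, because $\Lambda_A(j\theta_0/k)\le(j/k)\Lambda_A(\theta_0)=jc(\theta_0)$. Conversely, if a feasible vector has mean $\bar\theta$, its last constraint gives
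\[
\Lambda_A(\bar\theta)\le\sum_ic(\theta_i)\le kc(\bar\theta),
\]
so $\bar\theta\le\theta_0$. Hence $g([k])=kc(\theta_0)$. For join the shortest queue, Jensen's inequality gives $G(\mathbf 1/k)=kc(\theta_0)$. Uniform splitting of Poisson arrivals gives $k$ independent subsystems, each with decay rate $\min\{\lambda/k,c(\theta_0)\}$, and these rates add. Cor.~\ref{cor:single} gives the rates of both pooled channels.

Finally, $c(k\theta_1)\le kc(\theta_1)$, with equality if and only if $c$ is linear on $[0,k\theta_1]$. In the case of equality, $\theta_1=\theta_0$. Otherwise $\theta_1<\theta_0$, and $c(k\theta_1)=\Lambda_A(\theta_1)<\Lambda_A(\theta_0)=kc(\theta_0)$.
\end{proof}

\begin{proof}[{\bf Proof of Cor.~\ref{cor:update}}]
The subsystems are independent, so their decay rates add. By Th.~\ref{th:rate}, a channel with update rate $\lambda$ has decay rate $\min\{\lambda,g\}$. Here $g$ is the supremum of $c(\theta)$ over the interval of all $\theta\ge0$ with $\lambda(e^{\theta l}-1)\le c(\theta)$. Since $e^{\theta^*l}-1=1$, this interval contains $\theta^*$ if and only if $\lambda\le c(\theta^*)$. If it does not contain $\theta^*$, then $g\le c(\theta^*)$. In both cases the decay rate is at most $c(\theta^*)$, and $\lambda=c(\theta^*)$ attains this value.
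\end{proof}
\end{document}
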